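\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Exact interference of association paths: complete conversion of
ultracold atom pairs into molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a method for designing periodic magnetic fields that cancel
exactly all the unwanted absorption processes in a collision near a
Feshbach resonance. The two-channel model is treated with its full
continuum and to all orders in the modulation. Any weak field that drives
the main resonance and its subharmonics has a unique weak completion by
higher harmonics that closes every inelastic channel at a prescribed
collision energy and phase shift. Trains of Lorentzian pulses do the same
at arbitrary modulation depth, and they also yield molecules that are
strictly decoupled from the atoms. When the resonance state, of width
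$\Gamma$, is transferred to a stable level at a rate $\gamma$, we obtain
the maximum conversion probability over all periodic fields. It equals one
for $\gamma\leq\Gamma$ and $4\gamma\Gamma/(\gamma+\Gamma)^{2}$ otherwise.
No modulation with a finite number $N$ of harmonics reaches one. For small
$\gamma$, the least possible deficit is asymptotically
$C_{N}(\gamma/\Gamma)^{N}$, with $C_{N}$ given in closed form.
\end{abstract}

\maketitle

\section{Introduction}

An oscillating magnetic field near a Feshbach resonance (FR) can bind
ultracold atoms into molecules \cite{Thompson,Hanna}, either at the main
resonance or at its subharmonics \cite{Brouard}. The same drive produces
tunable scattering resonances \cite{Smith,Sykes,Dauer,Guthmann1}. Both
applications suffer from the fact that the pair can absorb field quanta
and fly apart with a large kinetic energy. There are infinitely many
inelastic channels of this kind.

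Plata \cite{Plata} proposed to control association through the
interference of the paths activated by two frequencies. His effective
two-state coupling, obtained at the lowest order and without transitions
between continuum states, can be enhanced or canceled with the relative
phase. More recently, Guthmann \emph{et al.} \cite{Guthmann1} showed, with
experiments and coupled-channel calculations, that a second harmonic
strongly reduces the inelastic loss. Dauer, Pelster, and Eggert
\cite{Dauer} also found such a reduction numerically, and noted that no
general protocol for it had been found. Interference between two molecular
states has been exploited as well \cite{Guthmann2,Wang}. The bound state
in the continuum observed in \cite{Guthmann2} keeps a residual width due
to the higher channels, and its authors ask whether multicolor driving can
reduce it.

Here, we solve the control problem exactly for an isolated FR. We construct
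fields that close all the inelastic channels at once. They give loss-free
scattering with any chosen phase shift, complete inhibition of
association, or conversion of the colliding pair with probability one. The
main results are the construction of Sec.~III~A, the optimum over all
periodic fields, Eq.~(\ref{optimum}), and the optimum for $N$ harmonics,
Eq.~(\ref{sharp}). For $N=2$, the latter limits every scheme based on a
frequency and its second harmonic.

Some of our ingredients come from other contexts. For a driven delta well,
Costin \emph{et al.} \cite{Costin} proved that finitely many harmonics
always ionize the bound state (see \cite{Correggi} for three dimensions).
They also proved that a forcing with the shape $L(t)$ used below supports
a stable state for some parameter values. Our inhibition results extend
theirs to a general FR, to every pulse width, and to every subharmonic
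order. Lorentzian pulses, and the analyticity argument that selects them,
are known from the theory of levitons \cite{Levitov,Keeling}, which is the
limit of our equations without self-energy. Perfect absorption assisted by
modulation has been proposed for classical waves \cite{FPA}; see also
\cite{Minkov}. To our knowledge, the general construction, the exact
loss-free and fully converting collisions, and the two optima are new.

The model is set up in Sec.~II. The fields are constructed in Sec.~III,
first for weak and then for strong modulation. Limited bandwidth and field
errors are the subject of Sec.~IV, and Sec.~V contains the conclusions.

\section{Two-body dynamics}

We consider the $s$-wave relative motion of two atoms and take $\hbar=1$.
A closed-channel state $|R\rangle$ is coupled to the energy-normalized
entrance-channel states $|E\rangle$:
\begin{equation}
H=\tilde{\nu}(t)|R\rangle\langle R|+\int_{0}^{\infty}dE\,
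\Big[E|E\rangle\langle E|+v(E)\big(|E\rangle\langle R|+\mathrm{h.c.}\big)\Big],
\qquad\tilde{\nu}=\nu-\frac{i\gamma}{2}.
\end{equation}
The real detuning $\nu(t)$ is set by the magnetic field. We design
$\nu(t)$ directly, so a nonlinear dependence $\nu(B)$ only has to be
inverted at the end. The rate $\gamma\geq0$ describes the irreversible
transfer of $|R\rangle$ to a stable molecular level, for instance by
optical pumping \cite{Bohn,Pellegrini}. Without such a step, association
in a stationary two-body collision is only temporary.

\subsection{The undriven system}

The continuum enters through the function
\begin{equation}
D(E)=E-\int_{0}^{\infty}\frac{v^{2}(E')\,dE'}{E+i0-E'}.
\end{equation}
We assume that $v(0)=0$, that $v(E)>0$ for $E>0$, that $D$ is continuous,
and that $D(E)/E\to1$ for $|E|\to\infty$. Below threshold, $D$ is real and
$dD/dE\geq1$. Above threshold, $2\,\im D=2\pi v^{2}>0$ is the width of
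$|R\rangle$. For a static field and $\gamma=0$, the binding energy
$\epsilon_{M}$ of the dressed molecule solves $D(-\epsilon_{M})=\nu$.

An example is the zero-range two-channel model \cite{Petrov}, where, after
a constant is absorbed in $\nu$,
\begin{equation}
D(E)=E-\sqrt{-E_{*}(E+i0)}.\label{zr}
\end{equation}
Here $E_{*}$ measures the strength of the FR, and $\nu\propto-1/a$, with
$a$ the scattering length. Dropping the first term gives the contact
interaction used in \cite{Dauer}. Our results for $\gamma=0$ hold in that
limit too. They only require that $D$ be real and strictly increasing
below threshold, that $\im D>0$ above it, and that $|D|\to\infty$.

\subsection{The driven dynamics in the sideband representation}

Let $z=e^{i\omega t}$ and $\nu(t)=\sum_{m}\nu_{m}z^{m}$, with
$\nu_{-m}=\nu_{m}^{*}$ and $\|\nu\|_{1}\equiv\sum|\nu_{m}|<\infty$. For a
collision energy $0<E<\omega$, we write the amplitude of $|R\rangle$ as
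$e^{-iEt}c$, with $c=\sum_{n}c_{n}z^{n}$ and
$\|c\|^{2}\equiv\sum|c_{n}|^{2}<\infty$. We define
\[
E_{n}=E-n\omega,\qquad D_{n}=D(E_{n}),\qquad\Gamma_{n}=2\,\im D_{n},
\qquad\Gamma=\Gamma_{0}.
\]
The sidebands with $n\geq1$ are bound, $n=0$ is the entrance channel, and
those with $n<0$ are the inelastic channels. The amplitude of $|E'\rangle$
in sideband $n$ is $\delta_{n0}\delta(E-E')+v(E')c_{n}/(E_{n}+i0-E')$.
Inserting it in the equation for $c$, we get
\begin{equation}
D_{n}c_{n}-(\tilde{\nu}c)_{n}=v(E)\delta_{n0},\qquad
S_{n}=\delta_{n0}-2\pi iv(E_{n})c_{n}\quad(n\leq0),\label{floq}
\end{equation}
where the $S_{n}$ are the outgoing amplitudes. We multiply the first
equation by $c_{n}^{*}$, sum over $n$, and take the imaginary part. This
gives the conversion probability
\begin{equation}
P\equiv1-\sum_{n\leq0}|S_{n}|^{2}=2\pi\gamma\|c\|^{2}.\label{P}
\end{equation}
For $\gamma>0$, the operator in Eq.~(\ref{floq}) has imaginary part at
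least $\gamma/2$, so there is a unique solution, and it has $c_{0}\neq0$.
For $\gamma=0$, the same manipulation shows that source-free solutions
vanish for $n\leq0$, so the $S_{n}$ are still unambiguous.

When $c_{0}\neq0$, the source can be absorbed in an effective detuning
$h=D_{0}-v(E)/c_{0}$:
\begin{equation}
d_{n}c_{n}=(\tilde{\nu}c)_{n},\qquad d_{0}=h,\quad
d_{n}=D_{n}\ \ (n\neq0).\label{hom}
\end{equation}
The elastic amplitude and the flux balance become
\begin{gather}
S_{0}=\frac{D_{0}^{*}-h}{D_{0}-h},\label{S0}\\
-2\,\im h\,|c_{0}|^{2}=\gamma\|c\|^{2}+\sum_{n<0}\Gamma_{n}|c_{n}|^{2}.
\label{flux}
\end{gather}
Conversely, any solution of Eq.~(\ref{hom}) with $\gamma\geq0$ and
$c_{0}\neq0$ can be rescaled to solve Eq.~(\ref{floq}). Every solution has
$\|c\|_{1}<\infty$. Indeed, $|d_{n}|>2\|\tilde{\nu}\|_{1}$ outside a
finite set of indices, and the Neumann series for those components
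converges in both norms.

We call a nonzero solution \emph{one-sided} if $c_{n}=0$ for all $n<0$.
Our three control objectives are solutions of this type.

(a) \emph{Complete conversion}: $\gamma>0$ and $h=D_{0}^{*}$. All the
$S_{n}$ vanish, and $P=1$.

(b) \emph{Loss-free scattering}: $\gamma=0$, $h$ real, and $c_{0}\neq0$.
As $h$ varies, $S_{0}$ takes every unimodular value other than $1$. The
unitary limit $S_{0}=-1$ is reached at $h=\re D_{0}$.

(c) \emph{Complete inhibition}: $\gamma=0$ and $c_{0}=0$. This is a
normalizable Floquet state, because its entrance-channel part has the
finite squared norm $\sum_{n\geq1}|c_{n}|^{2}\int dE'\,v^{2}(E')/(E_{n}-E')^{2}$.
It is therefore orthogonal to all scattering states. While the drive is
on, this \emph{dark molecule} neither dissociates nor is formed in
collisions of any energy.

\subsection{General restrictions on the control}

i) Let $g=-2\,\im h$. Equation (\ref{flux}) gives $g\geq\gamma$, and
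Eq.~(\ref{S0}) gives
\begin{equation}
P\leq1-|S_{0}|^{2}=\frac{g\Gamma}{|D_{0}-h|^{2}}
\leq\frac{4g\Gamma}{(g+\Gamma)^{2}}.\label{upper}
\end{equation}
A static field has $h=\tilde{\nu}$, and its best choice, $\nu=\re D_{0}$,
yields the familiar value $4\gamma\Gamma/(\gamma+\Gamma)^{2}$
\cite{Bohn}. The last expression in Eq.~(\ref{upper}) decreases for
$g\geq\Gamma$. Hence no modulation improves on the static field when
$\gamma\geq\Gamma$.

ii) Suppose that $\nu$ has a highest harmonic $N\geq1$, and let $s$ be the
lowest index of a one-sided solution with $c_{s}\neq0$. The component
$n=s-N$ of Eq.~(\ref{hom}) reads $0=\nu_{-N}c_{s}$, which is impossible.
Thus \emph{no modulation with finitely many harmonics achieves (a), (b), or
(c).} For (c), this is the argument of \cite{Costin}.

iii) Suppose that a one-sided solution with lowest index $s$ does not
vanish on $|z|=1$ and has winding number $W$ there. Then
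$\tilde{\nu}=\sum_{n}d_{n}c_{n}z^{n}/c(z)$ extends to a meromorphic
function in the unit disk. It has at most $W-s$ poles and takes the value
$d_{s}$ at $z=0$. Since $\nu$ is real on the circle, Schwarz reflection
shows that it is a rational function of $z$.

If $W-s=1$, a shift of the time origin places the pole at a real point
$\lambda\in(0,1)$. Then $\nu$ is a real combination of $1$ and
\begin{equation}
L=\frac{1-\lambda^{2}}{1-2\lambda\cos\omega t+\lambda^{2}},\qquad
Q=\frac{2\lambda\sin\omega t}{1-2\lambda\cos\omega t+\lambda^{2}}.
\end{equation}
The function $L=\sum_{m}\lambda^{|m|}z^{m}$ is a periodic train of
Lorentzian pulses. The continuations of $L$ and $Q$ equal $0$ and $-i$ at
$z=0$. The condition at the origin therefore leaves
\begin{equation}
\nu(t)=\re d_{s}+GL(t)+\frac{\sigma}{2}Q(t),\qquad
\sigma=-2\,\im d_{s}-\gamma,\label{train}
\end{equation}
with $G$ real. It remains to show that one-sided solutions exist.

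\section{The exact interference scheme}

\subsection{General approach}

We work near the resonance of order $\ell\geq1$, where
$\nu\simeq D_{\ell}$, that is, $\ell\omega\simeq\epsilon_{M}+E$. We fix
$h\neq D_{\ell}$ and write
\[
\tilde{\nu}=D_{\ell}+f,\qquad c=z^{\ell}(1+u),\qquad u_{0}=0,\qquad
\delta_{j}=d_{\ell+j}-D_{\ell}.
\]
Equation (\ref{hom}) becomes
\begin{equation}
\delta_{j}u_{j}=f_{j}+y_{j},\qquad y\equiv fu.\label{uj}
\end{equation}

The idea is to devote one harmonic to each channel that must be closed.
Given a finite or infinite set $Z$ of positive integers, we require
$u_{-m}=0$ for all $m\in Z$, and we split $f=p+q$. The part $p$ is real
and \emph{prescribed}, and contains the harmonics $m\geq1$ outside $Z$.
The part $q$ is \emph{unknown}. It contains the harmonics in $Z$, with
$q_{m}=q_{-m}^{*}$, and a complex constant $q_{0}$, which fixes
$\nu_{0}=D_{\ell}+\re q_{0}$ and $\gamma=-2\,\im q_{0}$. Let $\Delta$ be
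the infimum of $|\delta_{j}|$ over $j\neq0$, $-j\notin Z$. It is positive
by the properties of $D$. We assume
\begin{equation}
\|p\|_{1}\leq\Delta/8.\label{weak}
\end{equation}

Equation (\ref{uj}) and the requirement on $u$ express all the unknowns in
terms of $y$:
\begin{equation}
q_{0}=-y_{0},\qquad q_{-m}=q_{m}^{*}=-y_{-m}\ \ (m\in Z),\qquad
u_{j}=\frac{f_{j}+y_{j}}{\delta_{j}}\ \ (j\neq0,\ -j\notin Z).
\label{iter}
\end{equation}
The problem is thus to find a fixed point of the map
$\Phi(y)=f[y]\,u[y]$.

Clearly $\|q\|_{1}\leq2\|y\|_{1}$. Moreover, $\|q+y\|_{1}\leq\|y\|_{1}$:
for $m\in Z$, the component $-m$ cancels and the component $m$ is bounded
by $|y_{m}|+|y_{-m}|$. Hence
\begin{equation}
\|f\|_{1}\leq\|p\|_{1}+2\|y\|_{1},\qquad
\Delta\|u\|_{1}\leq\sum_{j}|\delta_{j}u_{j}|\leq\|p\|_{1}+\|y\|_{1}.
\label{est}
\end{equation}
The same bounds, without $p$, hold for differences. On the ball
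$\|y\|_{1}\leq\Delta/12$, we have $\|f\|_{1}\leq7\Delta/24$ and
$\|u\|_{1}\leq5/24$. Since the norm is submultiplicative,
$\|\Phi\|_{1}\leq35\Delta/576<\Delta/12$, and the Lipschitz constant of
$\Phi$ is at most $2(5/24)+7/24=17/24$. By the contraction principle, there
is exactly one fixed point in the ball, and iteration from $y=0$ converges
to it geometrically. The ball $\|y\|_{1}\leq\|p\|_{1}/2$ is also invariant,
so the solution satisfies
\begin{equation}
\|f\|_{1}\leq2\|p\|_{1},\qquad
\|u\|_{1}\leq\frac{3\|p\|_{1}}{2\Delta},\qquad
\|q\|_{1}\leq2\|y\|_{1}\leq\frac{6\|p\|_{1}^{2}}{\Delta}.\label{size}
\end{equation}

Now take any field with the same $p$ and $\|f\|_{1}\leq\Delta/4$, which has
a solution with the same $h$ and with $c_{\ell-m}=0$ for $m\in Z$. Then
$c_{\ell}\neq0$, since otherwise $\Delta\|c\|_{1}\leq\|f\|_{1}\|c\|_{1}$.
Equation (\ref{uj}) gives $\Delta\|u\|_{1}\leq\|f\|_{1}(1+\|u\|_{1})$, so
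$\|u\|_{1}\leq1/3$ and $\|y\|_{1}\leq\Delta/12$. This field must be the one
just found. We have proved the following.

\emph{Under condition (\ref{weak}), there is exactly one choice of
$\nu_{0}$, $\gamma$, and the harmonics in $Z$, with
$\|f\|_{1}\leq\Delta/4$, for which Eq.~(\ref{hom}) has a nonzero solution
with $c_{\ell-m}=0$ for all $m\in Z$.}

The value of $\gamma$ follows from Eq.~(\ref{flux}), and the three
objectives are reached as follows.

i) Take $Z=\{m>\ell\}$, so that the first $\ell$ harmonics have arbitrary
amplitudes and phases. The solution is one-sided, with
\begin{equation}
(h-D_{\ell})c_{0}=\nu_{-\ell}+y_{-\ell}.\label{c0}
\end{equation}
In particular, $c_{0}\neq0$ if $|\nu_{\ell}|>3\|p\|_{1}^{2}/\Delta$. For
real $h$, Eq.~(\ref{flux}) forces $\gamma=0$. Whenever $c_{0}\neq0$, we
obtain loss-free scattering with the prescribed amplitude (\ref{S0}).

ii) With the same $Z$ and $h=D_{0}^{*}$, we get
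$\gamma=\Gamma|c_{0}|^{2}/\|c\|^{2}$. Whenever $c_{0}\neq0$, the conversion
is complete. The fixed point depends continuously on $p$, so every
sufficiently small $\gamma>0$ is matched by some amplitude.

iii) With $\ell\geq2$ and $Z=\{m\geq\ell\}$, we have $c_{n}=0$ for
$n\leq0$ and $\gamma=0$. The first $\ell-1$ harmonics are arbitrary, and
the molecule is dark.

\subsection{Application to the main resonance and the first subharmonic}

Since $\|u\|_{1}<1$, the solutions above have winding number $\ell$. By
Sec.~II~C, the fields are rational in $z$, with at most $\ell$ poles in
the disk ($\ell-1$ for a dark molecule).

For $\ell=1$, it follows that \emph{every field with
$\|f\|_{1}\leq\Delta/4$ that achieves (a) or (b) has the form
(\ref{train}).} Its harmonics form a geometric progression. To leading
order, Eq.~(\ref{iter}) gives the ratio
\begin{equation}
\frac{\nu_{-m-1}}{\nu_{-m}}\simeq\frac{\nu_{-1}}{D_{1}-h}\qquad(m\geq1).
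\end{equation}
Near the unitary limit and at low energy, $h>D_{1}$. If $\nu$ increases
with $B$, a term $\cos\omega t$ must then be accompanied by
$\cos(2\omega t+\pi)$. This is the phase at which the loss minimum was
moved across the resonance in \cite{Guthmann1}.

The scheme of \cite{Plata} corresponds to $\ell=2$ and
$p=C[B_{1}\sin2\omega t+B_{2}\sin(\omega t+\chi)]$, with $C=d\nu/dB$. Any
such field that satisfies (\ref{weak}) is freed from inelastic loss by
harmonics $m\geq3$, which are of second order in $p$. Equation (\ref{c0})
gives the association amplitude
\begin{equation}
(h-D_{2})c_{0}=\frac{iCB_{1}}{2}
-\frac{C^{2}B_{2}^{2}\,e^{-2i\chi}}{4(D_{1}-D_{2})}
+O\!\left(\frac{\|p\|_{1}^{3}}{\Delta^{2}}\right).
\end{equation}
The two terms are the two paths of \cite{Plata}, now with the continuum
included. The phase enters as $2\chi$, rather than as $\chi$ in Eq.~(17) of
that work. This is required by symmetry: the shift $t\to t+\pi/\omega$
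changes $\chi$ by $\pi$ and leaves the other term of $p$ unchanged. For
$CB_{1}>0$, the two paths cancel at $\chi=-\pi/4$ (mod $\pi$) and
$B_{1}=CB_{2}^{2}/[2(D_{1}-D_{2})]$. By Sec.~II~C, this does not make the
molecule dark. The only weak fields that do so at this resonance have the
form $\nu=D_{1}+GL(t)$, up to a time shift.

\subsection{Extension to arbitrary modulation depth}

The fields (\ref{train}) can be treated for any $0<\lambda<1$. We set
$c=w/L$, with $w_{n}=0$ for $n\leq s$. Then
\begin{equation}
c_{n}=\frac{(1+\lambda^{2})w_{n}-\lambda w_{n-1}-\lambda w_{n+1}}
{1-\lambda^{2}},\label{cw}
\end{equation}
so that $c_{n}=0$ for $n<s$ and $c_{s}=-\lambda w_{s+1}/(1-\lambda^{2})$.
We also have $Q+i=iTL$, where $T=(1+\lambda^{2}-2\lambda z)/(1-\lambda^{2})$.
Equation (\ref{hom}) becomes
\[
(d_{n}-d_{s})c_{n}=Gw_{n}+\frac{i\sigma}{2}(Tw)_{n}.
\]
Both sides vanish identically for $n\leq s$. All that remains is the
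eigenvalue problem
\begin{equation}
Kw=Gw,\qquad K=XJ-\frac{i\sigma}{2}T,\label{K}
\end{equation}
on the indices $n>s$. Here $X=\mathrm{diag}(D_{n}-d_{s})$, and $J$ is the
tridiagonal matrix of Eq.~(\ref{cw}) restricted to those indices. With
$\Lambda=(1+\lambda)/(1-\lambda)$, we have $\Lambda^{-1}\leq J\leq\Lambda$
and $\|T\|\leq\Lambda$.

Let $\gamma=0$ and let $d_{s}$ be real, so that $\sigma=0$. For $s=0$, we
take $h$ different from all the $D_{n}$. The operator $XJ$ is similar to
$J^{1/2}XJ^{1/2}$, which is self-adjoint, is bounded above, and has a
compact resolvent. Its eigenvalues $G_{\ell}$, $\ell=s+1,s+2,\dots$, in
decreasing order, are therefore real. The min-max principle, applied to
$\langle\phi,X\phi\rangle/\langle\phi,J^{-1}\phi\rangle$, gives
\begin{equation}
\Lambda^{-1}\leq\frac{G_{\ell}}{D_{\ell}-d_{s}}\leq\Lambda.
\end{equation}
In components, Eq.~(\ref{K}) reads
\begin{equation}
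\lambda(w_{n+1}+w_{n-1})=
\Big[1+\lambda^{2}-\frac{(1-\lambda^{2})G}{D_{n}-d_{s}}\Big]w_{n},
\qquad w_{s}=0.
\end{equation}
Thus $w_{s+1}$ determines $w$. Every eigenvalue is simple, and
$c_{s}\neq0$. We draw the following conclusions, valid for every
$\lambda\in(0,1)$.

i) For each $\ell\geq1$, \emph{the field $\nu=h+G_{\ell}L(t)$ produces no
inelastic loss at the energy $E$, and has the elastic amplitude
(\ref{S0}).}

ii) For each $\ell>s\geq1$, \emph{the field $\nu=D_{s}+G_{\ell}L(t)$
supports a dark molecule.}

iii) The value $h=D_{2}$, excluded above, admits an elementary loss-free
solution. For any $0<\zeta<1$, substitution in Eq.~(\ref{hom}) verifies
\begin{equation}
\nu(t)=D_{2}+\frac{D_{1}-D_{2}}{1-\zeta\cos\omega t},\qquad
c=z(1-\zeta\cos\omega t).
\end{equation}

\subsection{Complete conversion for any transfer rate below the width}

We now fix $r=\gamma/\Gamma\in(0,1)$, which need not be small, and take
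$s=0$ and $h=D_{0}^{*}$. The field (\ref{train}) is then
\begin{equation}
\nu(t)=\re D_{0}+
\frac{G(1-\lambda^{2})+(\Gamma-\gamma)\lambda\sin\omega t}
{1-2\lambda\cos\omega t+\lambda^{2}}.\label{perfect}
\end{equation}
It gives $P=1$ if $G$ is a \emph{real} eigenvalue of $K$. For an arbitrary
eigenvalue, Eq.~(\ref{hom}) holds with
$\im\tilde{\nu}=-\gamma/2+L\,\im G$, and the flux balance reads
\begin{equation}
2\,\im G\,\langle c,Lc\rangle=\Gamma\big(r\|c\|^{2}-|c_{0}|^{2}\big).
\label{sign}
\end{equation}
We will show that the right side changes sign along a continuous branch of
eigenvectors.

Let $x_{n}=(\re D_{0}-D_{n})/\omega$, so that $x_{n+1}-x_{n}\geq1$. Suppose
that
\begin{equation}
\alpha n\leq x_{n}\leq\beta n\qquad(n\geq1)\label{xn}
\end{equation}
with fixed $\alpha,\beta>0$, and that $\Gamma/\omega$ is small. By the
properties of $D$, both conditions hold for $\omega\to\infty$ at fixed $E$,
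and also in the ultracold limit $E\to0$ at fixed $\omega$. With
$x=\mathrm{diag}(x_{n})$, we have
\begin{equation}
\frac{K}{\omega}=-xJ+\frac{i}{2\omega}(\Gamma J-\sigma T),\label{split}
\end{equation}
and the norm of the last term is at most $\Lambda\Gamma/\omega$.

Consider first the lowest eigenvalue $\mu$ of $xJ$. It is simple, as shown
in Sec.~III~C. With $c_{+}=(c_{n})_{n\geq1}$, its eigenvector obeys
$x_{n}c_{n}=\mu w_{n}$ and $w=J^{-1}c_{+}$, and it minimizes
$\langle c_{+},xc_{+}\rangle/\langle c_{+},J^{-1}c_{+}\rangle$. The inverse
matrix is
\[
(J^{-1})_{nm}=\lambda^{|n-m|}-\lambda^{n+m}\geq0,
\]
so we can take $c_{n}\geq0$ for $n\geq1$. The trial vector $\lambda^{n-1}$,
which $J^{-1}$ maps to $n\lambda^{n-1}$, shows that $\mu\leq\beta$. Hence
\[
\alpha\sum_{n\geq1}nc_{n}^{2}\leq\mu\langle c_{+},J^{-1}c_{+}\rangle
\leq\beta\Lambda\|c_{+}\|^{2}.
\]
The indices $n\leq M\equiv2\beta\Lambda/\alpha$ therefore carry at least
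half of $\|c_{+}\|^{2}$.

Next, put $\lambda=e^{-\tau}$. We have
$c_{0}=-\sum_{m\geq1}\lambda^{m}c_{m}$ and
$(J^{-1})_{nm}\leq2\lambda^{m}\sinh n\tau$. These imply
$w_{n}\leq2|c_{0}|\sinh n\tau$, and so
$c_{n}\leq(2\beta/\alpha)|c_{0}|\sinh(n\tau)/n$. The last bound increases
with $n$, which gives
\begin{equation}
\|c_{+}\|^{2}\leq\frac{8\beta^{2}}{\alpha^{2}}\,
\frac{\sinh^{2}M\tau}{M}\,|c_{0}|^{2}.
\end{equation}
For $\lambda\to1$, $M$ diverges while $M\tau\to4\beta/\alpha$. We can thus
choose $\lambda_{0}<1$, depending only on $r$, $\alpha$, and $\beta$, at
which $|c_{0}|^{2}/\|c\|^{2}\geq(1+r)/2$.

We now restore the last term of Eq.~(\ref{split}). For
$0\leq\lambda\leq\lambda_{0}$ and all admissible sequences $x_{n}$, the
compact operators $(xJ)^{-1}$ form a norm-compact family, because
$1/x_{n}\leq1/(\alpha n)$. Each has a simple largest eigenvalue. The
perturbation theory of isolated eigenvalues \cite{Kato} therefore applies
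uniformly. If $\Gamma/\omega$ is below a positive constant that depends
only on $r$, $\alpha$, and $\beta$, then $K$ has an eigenvalue and an
eigenvector that are continuous on $[0,\lambda_{0}]$, with
$|c_{0}|^{2}>r\|c\|^{2}$ at $\lambda_{0}$. At $\lambda=0$, on the other
hand, $c_{0}=0$. By Eq.~(\ref{sign}), $\im G$ vanishes at an intermediate
$\lambda$, and there the field (\ref{perfect}) gives $P=1$.

Since $\omega$ can be chosen large, this covers every $\gamma<\Gamma$.
Together with Eq.~(\ref{upper}), it determines \emph{the maximum conversion
probability over all periodic fields}:
\begin{equation}
P_{\max}=
\begin{cases}
1, & 0<\gamma\leq\Gamma,\\[2pt]
4\gamma\Gamma/(\gamma+\Gamma)^{2}, & \gamma\geq\Gamma.
\end{cases}\label{optimum}
\end{equation}
For $\gamma\ll\Gamma$, where a static field converts only a fraction
$4\gamma/\Gamma$, no large frequency is needed, because Sec.~III~A applies
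at any $\omega>E$.

\section{Discussion of the effects of limited bandwidth and field errors}

\subsection{The best field with $N$ harmonics}

We fix $E$, $\omega$, $N\geq1$, and a bound $\nu_{\max}>|D_{1}|$. Let
$P_{N}$ be the supremum of $P$ over all fields with harmonics up to
$N\omega$ and $|\nu(t)|\leq\nu_{\max}$. These fields need not be weak or
close to any particular resonance. We will show that, for $\gamma\to0$,
\begin{equation}
1-P_{N}=C_{N}\Big(\frac{\gamma}{\Gamma}\Big)^{N}[1+o(1)],\qquad
C_{N}=\frac{\Gamma_{-N}}{\Gamma}
\left|\frac{D(E)-D(E-\omega)}{D(E+N\omega)-D(E-\omega)}\right|^{2}.
\label{sharp}
\end{equation}

We first prove that no field does better. Let
$\varepsilon=(\gamma/\Gamma)^{1/2}$. It suffices to consider sequences of
fields with $\varepsilon\to0$ and $1-P=O(\varepsilon^{2N})$. We rescale the
solution to $\|c\|=1$. Equations (\ref{floq}) and (\ref{P}) then give
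\begin{equation}
|S_{n}-\delta_{n0}|^{2}=P\,\Gamma_{n}|c_{n}|^{2}/\gamma\qquad(n\leq0).
\label{Sn}
\end{equation}
Since every $S_{n}$ is $O(\varepsilon^{N})$, we have $h\to D_{0}^{*}$,
$|c_{0}|=\varepsilon[1+o(1)]$, and $c_{n}=O(\varepsilon^{N+1})$ for
$-2N\leq n\leq-1$. The components $n=-m$ of Eq.~(\ref{hom}) reduce to
\begin{equation}
\nu_{-m}c_{0}+\nu_{-m-1}c_{1}+\dots+\nu_{-N}c_{N-m}=O(\varepsilon^{N+1}),
\qquad1\leq m\leq N.\label{tri}
\end{equation}
Solving downward from $m=N$, we find $\nu_{-m}=O(\varepsilon^{m})$. A
competitive field is thus necessarily weak.

The component $n=0$ now reads
\begin{equation}
(h-\tilde{\nu}_{0})c_{0}=\nu_{-1}c_{1}+O(\varepsilon^{2}).\label{zero}
\end{equation}
Because $\im(h-\tilde{\nu}_{0})\to-\Gamma/2$, the modulus of $c_{1}$ is
bounded away from zero. The component $n=1$ then forces
$\nu_{0}=D_{1}+O(\varepsilon)$. All the other $d_{n}$ stay at a finite
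distance from $\tilde{\nu}_{0}$, so
$\sum_{n\neq1}|c_{n}|^{2}=O(\varepsilon^{2})$ and $|c_{1}|\to1$. Equation
(\ref{zero}) fixes $|\nu_{-1}|$. For $m<N$, Eq.~(\ref{tri}) gives
$\nu_{-m-1}c_{1}=-\nu_{-m}c_{0}+O(\varepsilon^{m+2})$. By induction,
\[
|\nu_{-m}|=|D_{0}-D_{1}|\,\varepsilon^{m}[1+o(1)],\qquad1\leq m\leq N.
\]
Finally, the component $n=-N$ is
$(D_{-N}-\tilde{\nu}_{0})c_{-N}=\nu_{-N}c_{0}+O(\varepsilon^{N+2})$. With
Eq.~(\ref{Sn}), this yields
\begin{equation}
1-P\geq|S_{-N}|^{2}=C_{N}\varepsilon^{2N}[1+o(1)].\label{lower}
\end{equation}

To attain this value, we use Sec.~III~A with $\ell=1$, $h=D_{0}^{*}$,
$Z=\{2,\dots,N\}$ (empty for $N=1$), and $p=2\eta\cos\omega t$, where
$\eta\to0^{+}$. The resulting field has at most $N$ harmonics and obeys the
amplitude bound. It gives $c_{n}=0$ for $-N<n<0$.

The contraction argument holds unchanged in the submultiplicative norm
$\sum_{j}\rho^{|j|}|y_{j}|$ with $\rho=\Delta/(16\eta)\geq1$, and by
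uniqueness it gives the same solution. Equation (\ref{est}) then implies
$\sum_{|j|\geq k}|\delta_{j}u_{j}|=O(\eta^{k})$. Since
$\Gamma_{n}\leq2|\delta_{n-1}|$, we obtain, with $c_{1}=1$,
\[
\Gamma_{-N}|c_{-N}|^{2}=O(\eta^{2N+2}),\qquad
\sum_{n<-N}\Gamma_{n}|c_{n}|^{2}=O(\eta^{2N+4}).
\]
Equations (\ref{flux}) and (\ref{c0}) give
$\gamma=\Gamma\eta^{2}|D_{0}-D_{1}|^{-2}[1+o(1)]$. This is continuous in
$\eta$, so every small $\gamma>0$ occurs. For these fields, $S_{0}=0$ and
$1-P=|S_{-N}|^{2}+O(\varepsilon^{2N+2})=O(\varepsilon^{2N})$. The
evaluation of $|S_{-N}|^{2}$ in Eq.~(\ref{lower}) therefore applies to
them, which proves Eq.~(\ref{sharp}).

For the model (\ref{zr}), the constant has the limits
\begin{equation}
C_{N}\to\frac{\sqrt{1+N\omega/E}}{N+1}\quad(E_{*}/\omega\to\infty),\qquad
C_{N}\to\frac{\sqrt{1+N\omega/E}}{(N+1)^{2}}\quad(E_{*}/\omega\to0).
\end{equation}
At a broad FR, for example, the best two-harmonic field leaves the
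asymptotic deficit $\frac{1}{3}\sqrt{1+2\omega/E}\,(\gamma/\Gamma)^{2}$.
Each further harmonic gains one power of $\gamma/\Gamma$.

\subsection{Errors in the field and in the collision energy}

Let $\nu$ give complete conversion at the energy $E$, with solution $c$.
Suppose that the actual field is $\hat{\nu}$, with the same period, and
that the actual energy is $\hat{E}\in(0,\omega)$. This includes field
inhomogeneity, errors in the amplitudes and phases, and truncation of the
harmonic series. We mark the actual quantities with a hat and define
\[
\mathcal{E}=\max_{t}|\hat{\nu}-\nu|+\sup_{n\geq0}|\hat{D}_{n}-D_{n}|.
\]
We normalize $c$ by $i\hat{\Gamma}c_{0}=v(\hat{E})$, so that
Eq.~(\ref{flux}) gives $\|c\|^{2}=\Gamma/(2\pi\gamma\hat{\Gamma})$. Since
$\hat{D}_{0}-D_{0}^{*}=i\hat{\Gamma}+(\hat{D}_{0}-D_{0})^{*}$, the sequence
$c$ solves the actual Eq.~(\ref{floq}) up to a remainder $\xi$ with
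$\|\xi\|\leq\mathcal{E}\|c\|$. If the actual solution is $c+e$, then
$1-\hat{P}=2\pi\sum_{n\leq0}\hat{\Gamma}_{n}|e_{n}|^{2}$. The flux balance
for $e$ gives
\[
\sum_{n\leq0}\hat{\Gamma}_{n}|e_{n}|^{2}\leq
2\|e\|\,\|\xi\|-\gamma\|e\|^{2}\leq\|\xi\|^{2}/\gamma.
\]
Consequently,
\begin{equation}
1-\hat{P}\leq\frac{\Gamma}{\hat{\Gamma}}
\Big(\frac{\mathcal{E}}{\gamma}\Big)^{2}.
\end{equation}
The deficit is at most quadratic in all these errors. The bound can be
averaged over a distribution of fields, phases, or energies, and it
guarantees nearly complete conversion as long as $\mathcal{E}\ll\gamma$.

\section{Concluding remarks}

We have shown that the interference between association paths can be made
exact. With one harmonic assigned to each inelastic channel, a convergent
iteration closes all the channels. In the simplest cases, the resulting
field is necessarily of the Lorentzian form (\ref{train}), and that form
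remains exact at any modulation depth. The fields give loss-free
resonances, dark molecules, and the optimal conversion (\ref{optimum}).
Equation (\ref{sharp}) gives the precise cost of a finite bandwidth.

These results concern two-body $s$-wave collisions at an isolated FR. The
dark molecule is decoupled at all energies, whereas loss-free scattering
and complete conversion are exact at one chosen collision energy. We have
not optimized thermal averages, and we have not included three-body loss or
many-body effects. Arrangements with two molecular states, such as that of
\cite{Guthmann2}, would require a matrix version of the construction.

\end{document}
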